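\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\D}{\mathcal D}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{Curl}

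\begin{document}

\title[Slip-plane-confined evolutions of dislocations]{A short proof of the convergence of slip-plane-confined evolutions of dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mora, Peletier, and Scardia proved that quasi-static evolutions of $n$ parallel edge dislocations, each confined to its slip plane, converge as $n\to\infty$ to a quasi-static evolution of a dislocation density. Their theorem assumes bounds on the spacing of the slip planes and on the number of dislocations in each of them.

We give a short, self-contained proof that needs neither bound. We first show that the renormalized elastic energy is a pair interaction, up to an error of order $1/n$. The recovery sequences then come from one explicit formula: all dislocations are ranked by their horizontal coordinate, whatever their slip plane, and are pushed apart according to their rank.
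\end{abstract}

\maketitle

\section{Introduction}

A metal deforms plastically when large numbers of dislocations glide along their slip planes. A continuum description of this process should therefore arise as a many-dislocation limit in which no dislocation leaves its plane. Such a limit was established by Mora, Peletier, and Scardia~\cite{MPS} for straight edge dislocations with a rate-independent law of motion.

The confinement is the main obstacle in their proof. A competitor for the limit problem has to be approximated by discrete configurations whose slip planes are prescribed, and the singular interaction energy of these configurations has to be controlled. In~\cite{MPS} this is done under quantitative assumptions on the slip planes. In this paper we show that one elementary horizontal displacement controls the energy for every arrangement of the slip planes. Together with a direct treatment of the elasticity problem, this gives a short proof of the convergence theorem, for arbitrary initial data.

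\subsection{Setup}
The model is that of~\cite{MPS}. Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain with outer normal $\nu_\Omega$, and let $\RR\subset\Omega$ be a closed rectangle with horizontal and vertical sides, at distance $\ell>0$ from $\partial\Omega$. We write $\pi_1,\pi_2$ for the coordinate projections and place the origin so that $\pi_1(\RR)=[0,L]$, with $L>0$. The elasticity tensor is $\CC F=\lambda_0(\tr F)\,\mathrm{Id}+2\mu_0\sym F$, where $\mu_0>0$ and $\lambda_0+\mu_0\geq0$. The core radius $\e_n>0$ and the separation distance $r_n>0$ satisfy
\begin{equation}\label{hyp}
\e_n/r_n^3\to0\qquad\text{and}\qquad nr_n\to0 ,
\end{equation}
and the admissible configurations are
\[
X_n:=\Big\{\frac1n\sum_{i=1}^n\delta_{z_i}:\ z_i\in\RR,\ |z_i-z_j|\geq r_n\text{ for }i\neq j\Big\}.
\]
For $\mu\in X_n$ let $\Omega_n(\mu):=\Omega\setminus\bigcup_i\overline B_{\e_n}(z_i)$. We denote by $\mathcal A_n(\mu)$ the set of strains $\beta\in L^2(\Omega_n(\mu);\R^{2\times2})$ with $\curl\beta=0$ and with circulation $e_1/n$ around each $\partial B_{\e_n}(z_i)$. The elastic energy of $\mu$ is
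\[
F_n(\mu):=\inf_{\beta\in\mathcal A_n(\mu)}E_n(\mu,\beta),\qquad
E_n(\mu,\beta):=\frac12\int_{\Omega_n(\mu)}\CC\beta:\beta\,dx .
\]

A single dislocation at a point $z$ of the infinite plane generates the Volterra strain $K_z:=K_0(\cdot-z)$, and $K^n_z:=K_z+\e_n^2\nabla w(\cdot-z)$ is a correction of it near the core. With $g(x):=(-2x_1x_2,\,x_1^2-x_2^2)$ and $x^\perp:=(-x_2,x_1)$, these fields are given by
\begin{gather*}
K_0(x):=\frac{e_1\otimes x^\perp}{2\pi|x|^2}-\frac1{4\pi(\lambda_0+2\mu_0)}\nabla\Big(2\mu_0\log|x|\,e_2+(\lambda_0+\mu_0)\frac{g(x)}{|x|^2}\Big),\\
w(x):=\frac{\lambda_0+\mu_0}{2\pi(\lambda_0+2\mu_0)}\,\frac{g(x)}{|x|^4}.
\end{gather*}

\subsection{$\Gamma$-convergence of the renormalized energy}
Subtracting the self-energies gives the renormalized energy
\[
\F_n(\mu):=F_n(\mu)-\frac1{2n^2}\sum_{i=1}^n\int_{\Omega_n(\mu)}\CC K^n_{z_i}:K^n_{z_i}\,dx\qquad\text{for }\mu\in X_n .
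\]
Its limit is defined, for probability measures $\mu$ supported in $\RR$, by
\begin{equation}\label{def:F}
\F(\mu):=\frac12\iint V\,d\mu\,d\mu+\inf_{v\in H^1(\Omega;\R^2)}\Big\{\frac12\int_\Omega\CC\nabla v:\nabla v\,dx+\int\Lambda_z(v)\,d\mu(z)\Big\},
\end{equation}
where
\[
V(y,z):=\int_\Omega\CC K_y:K_z\,dx,\qquad
\Lambda_z(v):=\int_{\partial\Omega}\CC K_z\nu_\Omega\cdot v\,d\HH^1 .
\]
Both $\F_n$ and $\F$ are extended by $+\infty$ to the set $\PP(\Omega)$ of all probability measures on $\Omega$.

\begin{theorem}\label{th:gamma}
Assume \eqref{hyp}. Then $\F$ is the $\Gamma$-limit of $\F_n$ for the narrow topology of $\PP(\Omega)$.
\end{theorem}

This is \cite[Theorems~1.1 and~3.3]{MPS}. We prove it on the way to the result for the evolutions.

\subsection{Quasi-static evolution of dislocations}
The slip planes are the horizontal lines. Let $\Gamma(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$ that are concentrated on $\{(p,q):\pi_2(p)=\pi_2(q)\}$. It is nonempty exactly when $(\pi_2)_\#\mu=(\pi_2)_\#\nu$. With $\inf\emptyset=+\infty$, the dissipation distance and the dissipation of a curve are
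\begin{gather*}
d(\mu,\nu):=\inf_{\gamma\in\Gamma(\mu,\nu)}\int|p-q|\,d\gamma(p,q),\\
\D(\mu,[0,t]):=\sup\Big\{\sum_{k=1}^m d(\mu(t_{k-1}),\mu(t_k)):\ m\in\N,\ 0=t_0\leq\dots\leq t_m=t\Big\}.
\end{gather*}
The load is a potential $f\in W^{1,1}(0,T;C(\RR))$, that is, $f(t)=f(0)+\int_0^t\dot f(s)\,ds$ with $\dot f\in L^1(0,T;C(\RR))$. Values of $f$ outside $\RR$ play no role. For $\mathcal G=\F_n$ or $\mathcal G=\F$ the total energy is
\[
\widetilde{\mathcal G}(\mu,t):=\mathcal G(\mu)-\int_\RR f(t)\,d\mu .
\]

\begin{defin}\label{def:qs}
A \emph{quasi-static evolution} for $\mathcal G$ is a curve $\mu:[0,T]\to\{\mathcal G<+\infty\}$ with the following properties at every $t\in[0,T]$:
\begin{itemize}
\item \emph{global stability:}
\begin{equation}\label{stab}
\widetilde{\mathcal G}(\mu(t),t)\leq\widetilde{\mathcal G}(\nu,t)+d(\mu(t),\nu)\qquad\text{for all }\nu\in\PP(\Omega);
\end{equation}
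\item \emph{energy balance:} the map $s\mapsto\int\dot f(s)\,d\mu(s)$ is integrable, and
\begin{equation}\label{bal}
\widetilde{\mathcal G}(\mu(t),t)+\D(\mu,[0,t])=\widetilde{\mathcal G}(\mu(0),0)-\int_0^t\!\!\int\dot f(s)\,d\mu(s)\,ds .
\end{equation}
\end{itemize}
\end{defin}

\subsection{Convergence of the quasi-static evolutions}
The main result is the following.

\begin{theorem}\label{th:main}
Assume \eqref{hyp}. For every $n$ let $\mu_n:[0,T]\to X_n$ be a quasi-static evolution for $\F_n$, and suppose that $\mu_n(0)\weakto\mu^0$. Then:
\begin{enumerate}
\item \textbf{Compactness:} Along a subsequence, $\mu_n(t)$ converges narrowly to some $\mu(t)$ for every $t\in[0,T]$.
\item \textbf{Convergence:} The curve $\mu$ is a quasi-static evolution for $\F$, with $\mu(0)=\mu^0$. Along the same subsequence, $\F_n(\mu_n(t))\to\F(\mu(t))$ and $\D(\mu_n,[0,t])\to\D(\mu,[0,t])$ for every $t\in[0,T]$.
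\end{enumerate}
\end{theorem}

This contains \cite[Theorems~1.3 and~5.8]{MPS} (see also Remark~\ref{rmk:Y}), where two further hypotheses are made. The first is that $\F_n(\mu_n(0))\to\F(\mu^0)<+\infty$; we obtain this as a consequence of stability. The second is that, for some $c>0$ and $-\frac12<\alpha\leq\frac12$,
\begin{equation}\label{Y}
\begin{gathered}
\text{the slip planes of $\mu_n(0)$ are at least $cn^{-1/2+\alpha}$ apart,}\\
\text{and each of them carries at most $c^{-1}n^{1/2+\alpha}$ dislocations.}
\end{gathered}
\end{equation}
This restriction is listed among the open issues in \cite[Section~1.7]{MPS}.

\subsection{Discussion}

\subsubsection{The method}
As in~\cite{MPS}, we combine a liminf inequality with a joint recovery sequence for the energy and the dissipation. The proof is shorter for three reasons.

First, we do not analyse the minimizer of the elasticity problem in the perforated domain. The equilibrium strain of the \emph{unperforated} body is linear in $\mu$, and Korn's inequality on an annulus shows that its energy is minimal up to $O(1/n)$. Hence $\F_n$ is a pair interaction up to the same error, with the effect of the boundary built into the kernel (Proposition~\ref{prop:pair}). We need no extension theorem, no trace estimates on the cores, and no compactness argument for correctors.

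Secondly, we number given points $y_1,\dots,y_n$ from left to right, \emph{ignoring their slip planes}, and replace the abscissa of $y_i$ by
\begin{equation}\label{idea}
(1-\delta)\,\pi_1(y_i)+\delta L\,\frac in .
\end{equation}
Every distance remains at least $1-\delta$ times what it was, and the $i$-th and $j$-th points end up at least $\delta L|i-j|/n$ apart. Since the logarithm is integrable on a line, these two facts control the energy (Lemma~\ref{lemma:spread}). Vertical spacing is never used, which is why \eqref{Y} disappears. This lemma replaces the three separate energy estimates of~\cite{MPS}: one for the $\Gamma$-limsup inequality, and one for the joint recovery sequence in each of the cases $\alpha<\frac12$ and $\alpha=\frac12$.

Thirdly, we discretize an optimal transport plan as a whole, rather than strip by strip (Theorem~\ref{th:joint}).

\subsubsection{Related work}
The passage to the limit through joint recovery sequences is due to Mielke, Roub\'{\i}\v cek, and Stefanelli~\cite{MRS}; see also~\cite{MM} for the energy estimates. Section~\ref{subsec:conv} is this standard argument, written out for completeness. From~\cite{MPS} we keep the truncation proof of the liminf inequality and the plan of first transporting the dislocations and then separating them. The use of stability to obtain convergence of the initial energies appears, for particular data, in \cite[Remark~5.9]{MPS}.

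Splitting the strain into singular fields and a regular image field is classical~\cite{VdGN}, and Cermelli and Leoni~\cite{CL} derived the renormalized energy of a fixed number of edge dislocations. For screw dislocations, Lucardesi, Morandotti, Scala, and Zucco~\cite{LMSZ} write the interaction as a product of boundary-corrected strains, as we do in~\eqref{W=GG}.

Recovery sequences for general singular pair energies are constructed in~\cite{CP,CPT}, and dislocations on several slip systems are treated in~\cite{vM}. These are static results, in which the slip planes of the particles are not prescribed. On a single line, \eqref{idea} is the displacement interpolation~\cite{McCann} towards equally spaced points, and bounding the gaps of an ordered configuration from below is a familiar device for one-dimensional pile-ups, cf.~\cite{GPPS,vMMP}. What we add is the use of one ranking for all slip planes at once.

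\subsection{Notation}
The letters $c$ and $C$ denote positive constants that may change from line to line. In Sections~\ref{sec:prelim} and~\ref{sec:gamma} they depend only on $\Omega$, $\RR$, and $\CC$. All statements about sequences hold, with the same proofs, when $n$ runs through an infinite subset of $\N$.

\medskip
\begin{center}\small
\begin{tabular}{lll}
$Eu$ & $\sym\nabla u$ &\\
$s^+$ & $\max\{s,0\}$ &\\
$\weakto$ & narrow convergence &\\
$\PP(\RR)$ & probability measures supported in $\RR$, a compact subset of $\PP(\Omega)$ &\\
$\Omega'$ & $\{x:\dist(x,\RR)<\ell/2\}$ &\\
$v_z$, $G_z$ & image displacement and strain of one dislocation in $\Omega$ & Sec.~\ref{subsec:aux}\\
$W$, $W_M$ & interaction kernel and its truncation $\min\{W,M\}$ & \eqref{def:W}
\end{tabular}
\end{center}

\section{Definitions and preliminaries}\label{sec:prelim}

We use the following textbook results. A \emph{rigid motion} is an affine map with skew-symmetric gradient.
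\begin{itemize}
\item[(a)] \emph{Korn's inequality} \cite[Ch.~I]{OSY}. If $U$ is a bounded connected Lipschitz domain and $u\in H^1(U;\R^2)$, then $\|u-a\|_{H^1(U)}\leq C_U\|Eu\|_{L^2(U)}$ for some rigid motion $a$.
\item[(b)] \emph{Interior regularity} \cite[Ch.~4]{GM}. A solution $v\in H^1(\Omega;\R^2)$ of the constant-coefficient elliptic system $\Div\CC\nabla v=0$ is smooth in $\Omega$, and $\|\nabla v\|_{L^\infty(\Omega')}\leq C\|v\|_{H^1(\Omega)}$.
\item[(c)] \emph{Law of large numbers} \cite[Theorem~11.4.1]{Dudley}. For every Borel probability measure $\gamma$ on a compact metric space there is a sequence of points $\xi_i$ with $\frac1n\sum_{i=1}^n\delta_{\xi_i}\weakto\gamma$.
\item[(d)] \emph{Matching} \cite[Introduction and Theorem~7.12]{Villani}. The usual $1$-Wasserstein distance metrizes narrow convergence in $\PP(\RR)$. Between $\frac1n\sum_i\delta_{z_i}$ and $\frac1n\sum_i\delta_{p_i}$ it equals the minimum of $\frac1n\sum_i|z_{\sigma(i)}-p_i|$ over all permutations $\sigma$.
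\item[(e)] \emph{Helly's theorem.} A uniformly bounded sequence of real functions on $[0,T]$ with uniformly bounded variation has a subsequence that converges everywhere to a function of bounded variation.
\end{itemize}

\subsection{Auxiliary functions}\label{subsec:aux}

\textbf{The field \boldmath$K_0$} is homogeneous of degree $-1$, is smooth and curl-free away from the origin, and has circulation $e_1$ around it. In polar coordinates its stress is the classical one~\cite[Ch.~3]{HL},
\[
\CC K_0=\frac{\mu_0(\lambda_0+\mu_0)}{\pi(\lambda_0+2\mu_0)\,r}\big(-\sin\theta\,\mathrm{Id}+\cos\theta\,(e_r\otimes e_\theta+e_\theta\otimes e_r)\big).
\]
This stress is divergence-free for $r>0$ and exerts no net force on circles centred at the origin, so $\Div\CC K_0=0$ in the sense of distributions on $\R^2$. We set
\[
\kappa:=\int_{\partial B_1(0)}\CC K_0:K_0\,d\HH^1 .
\]

In the degenerate case $\lambda_0+\mu_0=0$ we have $\CC K_0=0$ and $w=0$. Then $\F_n=0$ on $X_n$ (take $\beta=\frac1n\sum_iK_{z_i}$) and $\F=0$ on $\PP(\RR)$, so Lemma~\ref{lemma:W} and Proposition~\ref{prop:pair} hold with $W:=0$ and $\kappa=0$. Only these two statements are used in the later sections. For the rest of this section we may therefore assume $\lambda_0+\mu_0>0$, so that $\CC F:F\geq c|\sym F|^2$ and $\kappa>0$.

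For $z\in\RR$ and every $\varphi\in H^1(\Omega;\R^2)$ that is smooth near $z$ we have
\begin{equation}\label{parts}
\int_\Omega\CC K_z:\nabla\varphi\,dx=\Lambda_z(\varphi).
\end{equation}
Indeed, $\varphi$ is the sum of a function in $C_c^\infty(\Omega;\R^2)$, for which both sides vanish, and a function vanishing near $z$, to which the divergence theorem applies. Since $\CC K_z$ is symmetric, \eqref{parts} shows that $\Lambda_z$ vanishes on rigid motions.
\medskip

\textbf{The displacement \boldmath$v_z$} removes the traction of $K_z$ from $\partial\Omega$. Let $H$ be the orthogonal complement of the rigid motions in $H^1(\Omega;\R^2)$. By~(a), $\langle u,v\rangle:=\int_\Omega\CC\nabla u:\nabla v\,dx$ is an equivalent scalar product on $H$. Hence there is a unique $v_z\in H$ such that
\begin{equation}\label{def:v}
\langle v_z,\varphi\rangle=-\Lambda_z(\varphi)\qquad\text{for all }\varphi\in H^1(\Omega;\R^2).
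\end{equation}
As $\dist(\RR,\partial\Omega)>0$, the functional $\Lambda_z$ depends continuously on $z\in\RR$, and so $z\mapsto v_z$ is continuous and bounded from $\RR$ to $H$. Moreover $\Div\CC\nabla v_z=0$ in $\Omega$. By~(b), $v_z$ is smooth in $\Omega$ and $|\nabla v_z|\leq C$ in $\Omega'$.
\medskip

\textbf{The strain \boldmath$G_z$}$\,:=K_z+\nabla v_z$ therefore satisfies
\begin{gather}
|G_z(x)|\leq\frac C{|x-z|}\qquad\text{for }x\in\Omega',\label{G-bound}\\
\int_\Omega\CC G_z:\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in H^1(\Omega;\R^2)\text{ smooth near }z.\label{G-eq}
\end{gather}

\textbf{The kernel \boldmath$W$} is defined on $\RR\times\RR$ by
\begin{equation}\label{def:W}
W(y,z):=V(y,z)-\langle v_y,v_z\rangle .
\end{equation}
Using \eqref{G-eq}, \eqref{parts}, and \eqref{def:v} in turn, we find for $y\neq z$
\begin{equation}\label{W=GG}
\int_\Omega\CC G_y:G_z\,dx=\int_\Omega\CC G_y:K_z\,dx=V(y,z)+\Lambda_z(v_y)=W(y,z).
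\end{equation}

\begin{lemma}\label{lemma:W}
The kernel $W:\RR\times\RR\to\R\cup\{+\infty\}$ is continuous and bounded from below, and
\begin{equation}\label{log}
\big|W(y,z)+\kappa\log|y-z|\big|\leq C\qquad\text{for }y\neq z.
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle v_y,v_z\rangle$ is continuous and bounded, it suffices to consider $V$. Let $h:=|y-z|>0$. By the triangle inequality,
\begin{equation}\label{KK}
|\CC K_y:K_z|\leq\frac C{|x-y||x-z|}\leq\frac Ch\Big(\frac1{|x-y|}+\frac1{|x-z|}\Big).
\end{equation}
These integrands are bounded in $L^{3/2}(\Omega)$ as long as $h$ stays away from zero, so $V$ is continuous off the diagonal by Vitali's convergence theorem.

By \eqref{KK}, the part of $\Omega$ inside $B_{2h}(y)$ contributes at most $C$ to $|V(y,z)|$. Outside this disk $|K_z-K_y|\leq Ch|x-y|^{-2}$, so replacing $K_z$ by $K_y$ there costs at most $Ch\int_{|x|>2h}|x|^{-3}dx\leq C$. Finally, since $B_\ell(y)\subset\Omega\subset B_{2\diam\Omega}(y)$, homogeneity gives
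\[
\kappa\log\frac\ell{2h}\leq\int_{\Omega\setminus B_{2h}(y)}\CC K_y:K_y\,dx\leq\kappa\log\frac{\diam\Omega}h .
\]
This proves \eqref{log}. The lower bound follows, and so does continuity on the diagonal, where $V=+\infty$.
\end{proof}

\subsection{Rewriting the energy}

\begin{prop}\label{prop:pair}
For every $\mu\in\PP(\RR)$,
\begin{equation}\label{F=W}
\F(\mu)=\frac12\iint W\,d\mu\,d\mu .
\end{equation}
For all sufficiently large $n$ and every $\mu=\frac1n\sum_i\delta_{z_i}\in X_n$,
\begin{equation}\label{Fn=W}
\Big|\F_n(\mu)-\frac1{2n^2}\sum_{i\neq j}W(z_i,z_j)\Big|\leq\frac Cn .
\end{equation}
\end{prop}

\begin{proof}
Let $v_\mu:=\int v_z\,d\mu(z)\in H$. By \eqref{def:v}, the expression in braces in \eqref{def:F} is $\frac12\langle v,v\rangle-\langle v_\mu,v\rangle$. Its minimum is $-\frac12\langle v_\mu,v_\mu\rangle=-\frac12\iint\langle v_y,v_z\rangle\,d\mu(y)\,d\mu(z)$, which gives \eqref{F=W}.

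We turn to \eqref{Fn=W}, and write $\e:=\e_n$ and $\Omega_n:=\Omega_n(\mu)$. By \eqref{hyp} we have $n^2\e/r_n=(nr_n)^2\,\e/r_n^3\to0$, so we may assume that $n\geq2$ and
\begin{equation}\label{large}
n^2\e\leq r_n\leq\ell .
\end{equation}
The disks $B_{2\e}(z_i)$ are then disjoint and contained in $\Omega'$, and \eqref{G-bound} gives
\begin{equation}\label{others}
|G_{z_j}|\leq C/r_n\qquad\text{in }B_{2\e}(z_i),\quad j\neq i.
\end{equation}
Set $G:=\frac1n\sum_iG_{z_i}$, and note that $G\in\mathcal A_n(\mu)$.
\medskip

\noindent\emph{Step 1. The strain $G$ is almost a minimizer.}
Let $\beta\in\mathcal A_n(\mu)$. The field $\beta-G$ is curl-free and has zero circulation around every core. As $\Omega$ is simply connected, $\beta=G+\nabla u$ for some $u\in H^1(\Omega_n;\R^2)$.

Let $A_i:=B_{2\e}(z_i)\setminus\overline B_\e(z_i)$, and choose $\chi_i\in C_c^\infty(B_{2\e}(z_i);[0,1])$ with $\chi_i=1$ near $\overline B_\e(z_i)$ and $|\nabla\chi_i|\leq C/\e$. Rescaling (a) from a fixed annulus, we find rigid motions $a_i$ such that $\psi_i:=\chi_i(u-a_i)$ satisfies
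\[
\|\nabla\psi_i\|_{L^2(A_i)}\leq\|\nabla(u-a_i)\|_{L^2(A_i)}+\frac C\e\|u-a_i\|_{L^2(A_i)}\leq C\|Eu\|_{L^2(A_i)} .
\]
Define $\varphi:=u-\sum_i\psi_i$ in $\Omega_n$ and $\varphi:=a_i$ in $\overline B_\e(z_i)$. Then $\varphi\in H^1(\Omega;\R^2)$ is smooth near every $z_i$, and $\CC G:\nabla\varphi=0$ in the cores. Hence \eqref{G-eq} yields
\[
\int_{\Omega_n}\CC G:\nabla u\,dx=\sum_{i=1}^n\int_{A_i}\CC G:\nabla\psi_i\,dx .
\]
By \eqref{G-bound}, \eqref{others}, and \eqref{large}, in $A_i$ we have $|G|\leq C/(n\e)+C/r_n\leq C/(n\e)$. Thus $\sum_i\|G\|^2_{L^2(A_i)}\leq C/n$, and by the Cauchy--Schwarz inequality
\begin{align*}
E_n(\mu,\beta)-E_n(\mu,G)&=\frac12\int_{\Omega_n}\CC\nabla u:\nabla u\,dx+\int_{\Omega_n}\CC G:\nabla u\,dx\\
&\geq c\|Eu\|_{L^2(\Omega_n)}^2-\frac C{\sqrt n}\|Eu\|_{L^2(\Omega_n)}\geq-\frac Cn .
\end{align*}
We conclude that $|F_n(\mu)-E_n(\mu,G)|\leq C/n$.
\medskip

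\noindent\emph{Step 2. The energy of $G$.}
We expand
\[
E_n(\mu,G)=\frac1{2n^2}\sum_{i,j=1}^n\int_{\Omega_n}\CC G_{z_i}:G_{z_j}\,dx .
\]
Let $i\neq j$. In each of the $n$ cores one of the two fields is bounded by $C/r_n$, by \eqref{others}, and the other has $L^1$ norm at most $C\e$, by \eqref{G-bound}. By \eqref{W=GG} and \eqref{large} it follows that
\[
\Big|\int_{\Omega_n}\CC G_{z_i}:G_{z_j}\,dx-W(z_i,z_j)\Big|\leq\frac{Cn\e}{r_n}\leq\frac Cn .
\]
For the diagonal terms let $z=z_i$. Since $\nabla v_z$ is bounded in $L^2(\Omega)$ and in $L^\infty(\Omega')$, and $|\nabla w(x)|\leq C|x|^{-3}$, we have
\begin{align*}
\int_{\Omega_n}|\CC G_z:G_z-\CC K_z:K_z|\,dx&\leq C\int_\Omega\big(|K_z||\nabla v_z|+|\nabla v_z|^2\big)\,dx\leq C,\\
\int_{\Omega_n}|\CC K^n_z:K^n_z-\CC K_z:K_z|\,dx&\leq C\int_{|x|>\e}\frac{\e^2}{|x|^4}\,dx\leq C.
\end{align*}
The $n$ diagonal terms therefore cancel the self-energies in $\F_n$ up to a total error $C/n$. Together with Step~1 this proves \eqref{Fn=W}.
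\end{proof}

\section{$\Gamma$-convergence of the renormalized energy}\label{sec:gamma}

The next lemma turns any convergent sequence of empirical measures into a recovery sequence, by a uniformly small motion within the slip planes.

\begin{lemma}\label{lemma:spread}
Let $y_1^n,\dots,y_n^n\in\RR$ be points, not necessarily distinct, such that $\hat\nu_n:=\frac1n\sum_i\delta_{y_i^n}\weakto\nu$. Then for all large $n$ there is a measure $\nu_n=\frac1n\sum_i\delta_{\tilde y_i^n}\in X_n$ such that
\[
\pi_2(\tilde y_i^n)=\pi_2(y_i^n)\ \text{ for all }i,\qquad\max_i|\tilde y_i^n-y_i^n|\to0,\qquad\limsup_{n\to\infty}\F_n(\nu_n)\leq\F(\nu).
\]
In particular, $\nu_n\weakto\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.}
We drop the superscript $n$ and number the points so that $\pi_1(y_1)\leq\dots\leq\pi_1(y_n)$. For fixed $\delta\in(0,\frac12]$ let
\[
\tilde y_i:=\Big((1-\delta)\,\pi_1(y_i)+\delta L\frac in,\ \pi_2(y_i)\Big),\qquad\nu_n^\delta:=\frac1n\sum_{i=1}^n\delta_{\tilde y_i}.
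\]
Then $\tilde y_i\in\RR$ and $|\tilde y_i-y_i|\leq\delta L$. Because of the ordering,
\[
|\pi_1(\tilde y_i-\tilde y_j)|=(1-\delta)|\pi_1(y_i-y_j)|+\delta L\frac{|i-j|}n ,
\]
and consequently
\begin{equation}\label{two}
|\tilde y_i-\tilde y_j|\geq\delta L\frac{|i-j|}n\qquad\text{and}\qquad|\tilde y_i-\tilde y_j|\geq\frac12|y_i-y_j| .
\end{equation}
Since $nr_n\to0$, the first inequality shows that $\nu_n^\delta\in X_n$ for large $n$.
\medskip

\noindent\emph{Step 2. Estimate of the energy.}
We claim that
\begin{equation}\label{claim}
\limsup_{\delta\to0}\,\limsup_{n\to\infty}\F_n(\nu_n^\delta)\leq\F(\nu).
\end{equation}
We may assume that $\F(\nu)<+\infty$, so that $W\in L^1(\nu\otimes\nu)$ by \eqref{F=W}. Fix $M>0$ and write $W=W_M+(W-M)^+$. By Lemma~\ref{lemma:W}, $W_M$ is bounded and uniformly continuous on $\RR\times\RR$. Since $|\tilde y_i-y_i|\leq\delta L$ and $\hat\nu_n\otimes\hat\nu_n\weakto\nu\otimes\nu$,
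\begin{equation}\label{est1}
\limsup_{n\to\infty}\frac1{n^2}\sum_{i\neq j}W_M(\tilde y_i,\tilde y_j)\leq\iint W_M\,d\nu\,d\nu+\omega_M(\delta)\leq2\F(\nu)+\omega_M(\delta),
\end{equation}
where $\omega_M(\delta)\to0$ as $\delta\to0$.

To estimate $(W-M)^+$ we distinguish pairs of close and of distant rank. There are at most $2n$ pairs with a given value $k$ of $|i-j|$. Hence \eqref{log} and the first inequality in \eqref{two} give
\begin{equation}\label{est2}
\begin{aligned}
\frac1{n^2}\sum_{0<|i-j|\leq\delta n}\big(W(\tilde y_i,\tilde y_j)-M\big)^+
&\leq\frac Cn\sum_{1\leq k\leq\delta n}\Big(1+\log\frac n{\delta k}\Big)\\
&\leq C\int_0^\delta\Big(1+\log\frac1{\delta s}\Big)ds\leq C\delta|\log\delta| .
\end{aligned}
\end{equation}
If $|i-j|>\delta n$, then $|\tilde y_i-\tilde y_j|\geq\delta^2L$, and so $W(\tilde y_i,\tilde y_j)\leq N$ for some $N=N(\delta)$ independent of~$n$. By \eqref{log} and the second inequality in \eqref{two} we also have $W(\tilde y_i,\tilde y_j)\leq W(y_i,y_j)+C_0$, with $C_0>0$ independent of $n$ and $\delta$ (this is trivial if $y_i=y_j$). The two bounds combine to $W(\tilde y_i,\tilde y_j)\leq W_N(y_i,y_j)+C_0$. As $W_N$ is bounded and continuous,
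\begin{equation}\label{est3}
\begin{aligned}
\limsup_{n\to\infty}\frac1{n^2}\sum_{|i-j|>\delta n}\big(W(\tilde y_i,\tilde y_j)-M\big)^+
&\leq\lim_{n\to\infty}\iint(W_N+C_0-M)^+\,d\hat\nu_n\,d\hat\nu_n\\
&\leq\iint(W+C_0-M)^+\,d\nu\,d\nu .
\end{aligned}
\end{equation}
We add \eqref{est1}--\eqref{est3}, use \eqref{Fn=W}, and let first $\delta\to0$ and then $M\to\infty$. The last integral tends to zero by dominated convergence, and \eqref{claim} follows.
\medskip

\noindent\emph{Step 3. Choice of $\delta$.}
Choose $n_2<n_3<\dots$ such that, for all $n\geq n_k$,
\[
\nu_n^{1/k}\in X_n\qquad\text{and}\qquad\F_n(\nu_n^{1/k})\leq\limsup_{m\to\infty}\F_m(\nu_m^{1/k})+\frac1k .
\]
The sequence defined by $\nu_n:=\nu_n^{1/k}$ for $n_k\leq n<n_{k+1}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
All the functionals equal $+\infty$ outside the closed set $\PP(\RR)$, so we may work in $\PP(\RR)$.
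\smallskip

\noindent\textbf{Liminf inequality.}
Let $\mu_n\in X_n$ and $\mu_n\weakto\mu$. By \eqref{Fn=W}, for every $M>0$,
\[
\F_n(\mu_n)\geq\frac12\iint W_M\,d\mu_n\,d\mu_n-\frac{M+C}n\ \longrightarrow\ \frac12\iint W_M\,d\mu\,d\mu .
\]
Letting $M\to\infty$, we obtain from monotone convergence and \eqref{F=W} that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\F_n(\mu_n)\geq\F(\mu).
\end{equation}

\noindent\textbf{Limsup inequality.}
Given $\nu\in\PP(\RR)$, apply Lemma~\ref{lemma:spread} to the points provided by~(c).
\end{proof}

\section{Convergence of the evolutions}\label{sec:evol}

\subsection{Joint recovery sequences}
Let $\Sigma:=\{(p,q)\in\RR\times\RR:\pi_2(p)=\pi_2(q)\}$. For $\mu,\nu\in\PP(\RR)$, the set $\Gamma(\mu,\nu)$ consists of the elements of the compact space $\PP(\Sigma)$ with marginals $\mu$ and $\nu$. The marginals and the cost $\int|p-q|\,d\gamma$ depend continuously on $\gamma\in\PP(\Sigma)$. Hence the infimum defining $d$ is attained whenever it is finite, and $d$ is narrowly lower semicontinuous on $\PP(\RR)\times\PP(\RR)$.

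\begin{theorem}\label{th:joint}
Let $\mu_n\in X_n$ with $\mu_n\weakto\mu$, and let $\nu\in\PP(\RR)$ satisfy $d(\mu,\nu)<+\infty$. Then there are $\nu_n\in X_n$ such that
\[
\nu_n\weakto\nu,\qquad\F_n(\nu_n)\to\F(\nu),\qquad d(\mu_n,\nu_n)\to d(\mu,\nu).
\]
\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma(\mu,\nu)$ be optimal. By (c) there are $(p_i,q_i)\in\Sigma$ with $\frac1n\sum_{i=1}^n\delta_{(p_i,q_i)}\weakto\gamma$. Both $\frac1n\sum_i\delta_{p_i}$ and $\mu_n$ converge to $\mu$, so by (d) we can number the atoms $z_i^n$ of $\mu_n$ in such a way that
\[
\frac1n\sum_{i=1}^n|z_i^n-p_i|\to0 .
\]
Move $z_i^n$ within its slip plane to the point $y_i^n:=(\pi_1(q_i),\pi_2(z_i^n))\in\RR$. Since $\pi_2(p_i)=\pi_2(q_i)$,
\[
|y_i^n-q_i|\leq|z_i^n-p_i|\qquad\text{and}\qquad|z_i^n-y_i^n|\leq|z_i^n-p_i|+|p_i-q_i| .
\]
The first inequality implies $\frac1n\sum_i\delta_{y_i^n}\weakto\nu$. For large $n$ let $\nu_n=\frac1n\sum_i\delta_{\tilde y_i^n}$ be given by Lemma~\ref{lemma:spread}, and for the remaining $n$ let $\nu_n:=\mu_n$. Then $\nu_n\weakto\nu$, and $\F_n(\nu_n)\to\F(\nu)$ by the lemma and \eqref{liminf}. The plan $\frac1n\sum_i\delta_{(z_i^n,\tilde y_i^n)}$ belongs to $\Gamma(\mu_n,\nu_n)$, so the second inequality gives
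\[
d(\mu_n,\nu_n)\leq\frac1n\sum_{i=1}^n\big(|z_i^n-p_i|+|p_i-q_i|+|y_i^n-\tilde y_i^n|\big)\ \longrightarrow\ \int|p-q|\,d\gamma=d(\mu,\nu).
\]
The lower semicontinuity of $d$ completes the proof.
\end{proof}

\subsection{Passage to the limit}\label{subsec:conv}
We call a measure \emph{stable} for $\mathcal G$ at time $t$ if it satisfies \eqref{stab} in place of $\mu(t)$.

\begin{lemma}\label{lemma:stable}
Let $t\in[0,T]$, let $\mu_n\in X_n$ be stable for $\F_n$ at time $t$, and let $\mu_n\weakto\mu$. Then $\mu$ is stable for $\F$ at time $t$, and $\F_n(\mu_n)\to\F(\mu)<+\infty$.
\end{lemma}

\begin{proof}
Only competitors $\nu\in\PP(\RR)$ with $d(\mu,\nu)<+\infty$ need to be considered. We test the stability of $\mu_n$ with the measures $\nu_n$ of Theorem~\ref{th:joint} and use \eqref{liminf}:
\[
\tF(\mu,t)\leq\liminf_{n\to\infty}\tF_n(\mu_n,t)\leq\limsup_{n\to\infty}\tF_n(\mu_n,t)\leq\tF(\nu,t)+d(\mu,\nu).
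\]
So $\mu$ is stable, and the choice $\nu=\mu$ shows that the energies converge. Finally, take for $\nu$ the product of the uniform probability measure on $[0,L]$ and $(\pi_2)_\#\mu$. Then $d(\mu,\nu)\leq L$, and $\F(\nu)<+\infty$ because $W(y,z)\leq C-\kappa\log|\pi_1(y-z)|$. Hence $\F(\mu)<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Compactness.}
By Lemma~\ref{lemma:stable}, $\F_n(\mu_n(0))\to\F(\mu^0)<+\infty$. By \eqref{Fn=W} and Lemma~\ref{lemma:W}, $\F_n\geq-C$ for large $n$. The energy balance therefore bounds $\D(\mu_n,[0,T])$ uniformly for large $n$.

Let $(\phi_k)$ be a sequence of Lipschitz functions that is dense in $C(\RR)$. By the definition of $d$, the variation of $t\mapsto\int\phi_k\,d\mu_n(t)$ is at most $\mathrm{Lip}(\phi_k)\,\D(\mu_n,[0,T])$. By (e) and a diagonal argument there is a subsequence along which, for every $k$, these functions converge everywhere to a function $g_k$ of bounded variation. For each $t$ the sequence $\mu_n(t)$ then has exactly one cluster point $\mu(t)$ in the compact space $\PP(\RR)$, so $\mu_n(t)\weakto\mu(t)$. The curve $\mu$ is narrowly continuous wherever all the $g_k$ are continuous, hence outside a countable set.
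\medskip

\noindent\textbf{Convergence.}
By Lemma~\ref{lemma:stable}, $\mu(t)$ satisfies \eqref{stab} and $\F_n(\mu_n(t))\to\F(\mu(t))<+\infty$ for every $t$. By dominated convergence, the functions $s\mapsto\int\dot f(s)\,d\mu_n(s)$ converge in $L^1(0,T)$ to $s\mapsto\int\dot f(s)\,d\mu(s)$. The balance \eqref{bal} for $\mu_n$ thus shows that
\[
\D(\mu_n,[0,t])\ \longrightarrow\ \Delta(t):=\tF(\mu(0),0)-\tF(\mu(t),t)-\int_0^t\!\!\int\dot f(s)\,d\mu(s)\,ds .
\]
It remains to prove that $\D(\mu,[0,t])=\Delta(t)$. The lower semicontinuity of $d$, applied to each partition, gives $\D(\mu,[0,t])\leq\Delta(t)$.

For the opposite inequality let $t_k:=kt/m$, $k=0,\dots,m$. Testing the stability of $\mu(t_{k-1})$ with $\mu(t_k)$ gives
\[
\tF(\mu(t_{k-1}),t_{k-1})\leq\tF(\mu(t_k),t_k)+\int_{t_{k-1}}^{t_k}\!\int\dot f(s)\,d\mu(t_k)\,ds+d(\mu(t_{k-1}),\mu(t_k)).
\]
We sum over $k$ and set $\tau_m(s):=t_k$ for $s\in(t_{k-1},t_k]$, to obtain
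\[
\tF(\mu(0),0)\leq\tF(\mu(t),t)+\int_0^t\!\!\int\dot f(s)\,d\mu(\tau_m(s))\,ds+\D(\mu,[0,t]).
\]
As $m\to\infty$, $\mu(\tau_m(s))\weakto\mu(s)$ for all but countably many $s$. Dominated convergence yields $\Delta(t)\leq\D(\mu,[0,t])$, and the proof is complete.
\end{proof}

\begin{remark}\label{rmk:Y}
Under assumption \eqref{Y}, \cite[Theorem~5.8]{MPS} also records that each $\mu(t)$ is a narrow limit of measures $\nu_n\in X_n$ obeying the bounds in \eqref{Y}. This follows from Theorem~\ref{th:joint}, applied to the full sequence $\mu_n(0)\weakto\mu^0$ and to $\nu=\mu(t)$, for which $d(\mu^0,\nu)\leq\D(\mu,[0,t])<+\infty$. Indeed, the measures $\nu_n$ constructed there have the same vertical marginals as $\mu_n(0)$, and \eqref{Y} depends only on these marginals.
\end{remark}

\end{document}
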